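\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Large isoperimetric regions and soap bubbles]{Large isoperimetric regions and soap bubbles in $X\times\R$: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a closed, connected Riemannian manifold with Cheeger constant $h$. We show that for $R>5n/h$ the cylinders $X\times(\mbox{ball of radius }R)$ are the only isoperimetric regions of their volume in $X\times\R$. This is the theorem of Gonzalo and of Ritor\'e and Vernadakis, with an explicit threshold. The proof combines the Euclidean isoperimetric inequality, Cheeger's inequality and an elementary inequality in one variable; it needs no existence theory, regularity theory or symmetrization. We also give a short proof of Gonzalo's theorem that large soap bubbles are cylinders when $X$ has non-negative Ricci curvature.
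\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

\begin{defn}
A measurable set $E$ of finite, positive volume $|E|$ in a Riemannian manifold is an \textbf{isoperimetric region} if no set of the same volume has smaller perimeter. The perimeter $P(E)$ is that of De Giorgi, and sets that differ by a null set are identified.
\end{defn}

\begin{defn}
A \textbf{soap bubble} is a hypersurface $S=\partial\Om$ of constant mean curvature, where $\Om$ is a smooth domain: a bounded, connected open set lying on one side of its smooth boundary. The hypersurface $S$ may be disconnected.
\end{defn}

This paper gives short proofs of the two main theorems of Gonzalo \cite{G}, which describe these objects in $X\times\R$ when the volume is large. Throughout, $n\geq1$ and $X$ is a closed, connected Riemannian manifold of positive dimension. We put $d=\dim(X\times\R)$ and write $D$ for the diameter of $X$. Balls in $\R$ are denoted $B(y,r)$, and $\omega_n=|B(0,1)|$.

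\begin{defn}
The \textbf{volume radius} of $E\subset X\times\R$ is the number $R$ such that $|E|=|X|\,\omega_nR^n$. The \textbf{Cheeger constant} of $X$ is the positive number
\[
h=\inf\big\{\,P(A)/|A|\;:\;A\subset X,\ 0<|A|\leq |X|/2\,\big\}\;.
\]
\end{defn}

The following are Theorems 2 and 3 of \cite{G}, with the word ``large'' made explicit.

\begin{thm}\label{large-isop}
Let $E\subset X\times\R$ be a measurable set with volume radius $R>5n/h$. Then $P(E)\geq P\big(X\times B(0,R)\big)$, with equality only if $E=X\times B(y,R)$ for some $y\in\R$. Thus isoperimetric regions of this volume exist, and they are exactly these cylinders.
\end{thm}

\begin{thm}\label{large-bubble}
Suppose that $X$ has $\Ric\geq0$. If a soap bubble in $X\times\R$ bounds a domain with volume radius $R\geq 6n\sqrt d\,D$, then it is $X\times\partial B(y,R)$ for some $y\in\R$.
\end{thm}

The threshold in Theorem~\ref{large-isop} is optimal up to a factor $10n$, for every $X$; see the remark in Section~\ref{sec-isop}. Examples in \cite{G} show that Theorem~\ref{large-bubble} fails without the curvature hypothesis.

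For large volume, Theorem~\ref{large-isop} was proved by Duzaar and Steffen \cite{DS} when $n=1$ (see Castro \cite{Ca} for a weighted version), and by Pedrosa and Ritor\'e \cite{PR} when $X$ is a circle. We know of two proofs of the general case. Both start from a minimizer, symmetrize it, and use regularity theory. Gonzalo \cite{G} goes on with a monotonicity formula, curvature and oscillation bounds, a gradient estimate, and the Poincar\'e inequality for the slice volumes. Ritor\'e and Vernadakis \cite{RV} go on with a compactness argument, density estimates, and the local minimality of strictly stable hypersurfaces.

Here an arbitrary set is compared directly with the cylinder. Since the Euclidean isoperimetric profile is concave, perimeter can be saved by giving different volumes to the slices $E\cap(\{x\}\times\R)$. The saving is at most quadratic for small deviations and at most linear for large ones. But unequal slices tilt the boundary, and Cheeger's inequality yields a cost of the same shape, whose coefficient is larger by a factor of order $hR/n$. Small and large deviations are handled together, so we never need to show first that $E$ is close to a cylinder.

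The ingredients have precedents. Bounding the perimeter in a product by a functional of the slice volumes is a standard device; see Bobkov \cite{Bo}, Barthe and Maurey \cite{BM}, Ros \cite{Ros} and Milman \cite{Mi}. The idea of applying Cheeger's inequality to a nonlinear function, centered at a median, comes from Bobkov and Houdr\'e \cite{BH}. Two recent papers weigh a concavity loss against an interaction between slices. Seo \cite{Seo} obtains the analogue of Theorem~\ref{large-isop} for fractional perimeters, by heat kernels, rearrangement and a comparison in one variable. Yu \cite{Yu} obtains local optimality in products of probability spaces, by semigroup estimates and truncation. What we add is the form (\ref{slicing}) of the slicing inequality, with a choice of tilt that makes it sharp on large cylinders.

Theorem~\ref{large-bubble} rests on the next estimate, in which the mean curvature does not appear. It comes from one application of the maximum principle, and replaces the curvature, area, oscillation and gradient bounds of \cite{G}.

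\begin{thm}\label{teo-estimates}
Suppose that $X$ has $\Ric\geq0$ and that $\partial\Om$ is a soap bubble in $X\times\R$. After a translation of $\R$ we have $\Om=\{(x,y):|y|<u(x)\}$, where $u:X\to[0,\infty)$ is continuous, and smooth on $\{u>0\}$. With $b=\max u$,
\begin{equation}\label{estimates}
u^2\sqrt{1+|\nabla u|^2}\leq\sqrt d\;b^2\ \mbox{ on }\{u>0\}\;,\qquad u\geq b-3\sqrt d\,D\ \mbox{ on }X\;.
\end{equation}
\end{thm}

Sections~\ref{sec-slicing} and~\ref{sec-isop} contain the whole proof of Theorem~\ref{large-isop}. The remaining sections are independent of them. Section~\ref{sec-symmetry} recalls the reflection argument, Section~\ref{sec-estimates} proves Theorem~\ref{teo-estimates}, and Section~\ref{sec-bubble} deduces Theorem~\ref{large-bubble}.

\section{Slicing formula}\label{sec-slicing}

In this section we bound $P(E)$ from below in terms of the slices of $E$:
\[
E_x=\{y\in\R:(x,y)\in E\}\;,\qquad\sigma(x)=|E_x|\;.
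\]
Put $\alpha=(n-1)/n$, and let $I(s)$ be the perimeter of a Euclidean ball of volume $s$. Thus $I(s)=n\,\omega_n^{1/n}s^\alpha$ for $s>0$, and $I(0)=0$. A \textbf{median} of $g\in L^1(X)$ is a number $m$ such that $\{g>m\}$ and $\{g<m\}$ each have volume at most $|X|/2$. Any median minimizes $c\mapsto\int_X|g-c|$.

We use three standard facts.
\begin{enumerate}
\item[(a)] A set $F\subset\R$ of finite volume has $P(F)\geq I(|F|)$. If $|F|>0$, equality holds only for balls \cite{Maggi}.
\item[(b)] Every $g\in{\mathcal C}^1(X)$ satisfies Cheeger's inequality $\int_X|\nabla g|\geq h\,\min_c\int_X|g-c|$. This is the coarea formula together with the definition of $h$, applied to the level sets above and below a median.
\item[(c)] If $E\subset X\times\R$ has finite volume and perimeter, there are smooth, compactly supported functions $f_j\to\chi_E$ in $L^1$ with $\int|\nabla f_j|\to P(E)$ \cite{MPPP}. Also, total variation is lower semicontinuous under $L^1$ convergence.
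\end{enumerate}

\begin{prop}\label{prop-slicing}
Let $E\subset X\times\R$ have finite, positive volume and finite perimeter, and let $m$ be a median of $\sigma$. If $t:{\mathbb R}\to[0,1]$ is continuous and $T(s)=\int_m^st$, then
\begin{equation}\label{slicing}
P(E)\;\geq\;\int_X\Big(\sqrt{1-t(\sigma)^2}\;I(\sigma)+h\,|T(\sigma)|\Big)\;.
\end{equation}
Moreover, if $P(E)\leq\int_XI(\sigma)$ then $E=X\times(\mbox{\rm ball})$.
\end{prop}

\begin{proof}
Take $f_j$ as in (c), and define
\[
\sigma_j(x)=\int_{\R}f_j(x,y)\,dy\;,\qquad p_j(x)=\int_{\R}|\nabla_yf_j(x,y)|\,dy\;.
\]
The $\sigma_j$ are smooth and converge to $\sigma$ in $L^1(X)$. Passing to a subsequence, $f_j(x,\cdot)\to\chi_{E_x}$ in $L^1(\R)$ for almost every $x$. For such $x$ we have $\sigma_j(x)\to\sigma(x)$ and, by (c) and (a),
\begin{equation}\label{liminf}
\liminf_j p_j(x)\;\geq\;P(E_x)\;\geq\;I(\sigma(x))\;.
\end{equation}
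The Cauchy--Schwarz inequality gives
\[
|\nabla f_j|\;\geq\;\sqrt{1-t(\sigma_j)^2}\;|\nabla_yf_j|+t(\sigma_j)\,|\nabla_xf_j|\;.
\]
Integrate this over $X\times\R$. Since $t(\sigma_j)\int_{\R}|\nabla_xf_j|\,dy\geq t(\sigma_j)\,|\nabla\sigma_j|=|\nabla T(\sigma_j)|$, we get from (b):
\[
\int|\nabla f_j|\;\geq\;\int_X\sqrt{1-t(\sigma_j)^2}\;p_j+h\,\min_c\int_X|T(\sigma_j)-c|\;.
\]
As $T$ is Lipschitz, the last minimum converges to $\min_c\int_X|T(\sigma)-c|$. This equals $\int_X|T(\sigma)|$, because $T$ is non-decreasing and so $T(m)=0$ is a median of $T(\sigma)$. Fatou's lemma and (\ref{liminf}) now give (\ref{slicing}).

Suppose that $P(E)\leq\int_XI(\sigma)$. By Fatou's lemma and (\ref{liminf}),
\[
P(E)\;\geq\;\liminf_j\int|\nabla_yf_j|\;\geq\;\int_XP(E_x)\;\geq\;\int_XI(\sigma)\;\geq\;P(E)\;,
\]
so equality holds throughout. The triangle inequality for ${\mathbb R}^2$-valued integrals,
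\[
\Big(\int|\nabla_xf_j|\Big)^2+\Big(\int|\nabla_yf_j|\Big)^2\;\leq\;\Big(\int|\nabla f_j|\Big)^2\;,
\]
then forces $\int|\nabla_xf_j|\to0$. Hence $\nabla_x\chi_E=0$ as a distribution, and $E=X\times F$ because $X$ is connected. The equalities above say that $P(F)=I(|F|)$, so $F$ is a ball.
\end{proof}

\section{Proof of Theorem \ref{large-isop}}\label{sec-isop}

Let $a=\omega_nR^n$, which is the average of $\sigma$. We assume that
\begin{equation}\label{competitor}
P(E)\;\leq\;P\big(X\times B(0,R)\big)\;=\;|X|\,I(a)\;=\;|X|\,\frac{na}{R}\;,
\end{equation}
and we must show that $E$ is a cylinder over a ball. We apply (\ref{slicing}) twice.

The choice $t\equiv1$ gives $P(E)\geq h\int_X|\sigma-m|\geq h\,|X|\,(a-m)$. Together with (\ref{competitor}) and $R>5n/h$, this yields $m>4a/5$. The ball of volume $m$ therefore has radius $r>4R/5>4n/h$. Since $I(m)=nm/r$, we obtain
\begin{equation}\label{margin}
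hm>4\,I(m)\;.
\end{equation}

The second choice is $t(s)=\min\big(|s/m-1|,1\big)$. Write $\sigma=m(1+\tau)$, so that $\tau\geq-1$. Then $|T(\sigma)|=m\,G(\tau)$, where
\[
G(\tau)=\tau^2/2\ \mbox{ for }|\tau|\leq1\;,\qquad G(\tau)=|\tau|-1/2\ \mbox{ for }|\tau|\geq1\;.
\]

\begin{lem}\label{alpha-ineq}
For all values $\sigma\geq0$ we have $\sqrt{1-t(\sigma)^2}\;I(\sigma)\geq I(m)\big(1+\alpha\tau-4\,G(\tau)\big)$.
\end{lem}

Granting the lemma, (\ref{slicing}) gives
\[
P(E)\;\geq\;|X|\,I(m)\Big(1+\alpha\Big(\frac am-1\Big)\Big)+\big(hm-4\,I(m)\big)\int_XG(\tau)\;.
\]
The first term is at least $|X|\,I(m)\,(a/m)^\alpha=|X|\,I(a)$, by concavity of $s\mapsto s^\alpha$. So (\ref{competitor}) and (\ref{margin}) force $G(\tau)=0$ almost everywhere; that is, $\sigma$ is constant and equal to $a$. Now (\ref{competitor}) reads $P(E)\leq\int_XI(\sigma)$, and $E=X\times(\mbox{ball})$ by Proposition~\ref{prop-slicing}. This proves Theorem~\ref{large-isop}.

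\begin{proof}[Proof of Lemma \ref{alpha-ineq}]
If $|\tau|\geq1$, the left side vanishes, and $4\,G(\tau)\geq2|\tau|\geq1+\alpha\tau$.

Let $|\tau|<1$. The convex function $(1+\tau)^{\alpha-1}$ is at least $1-(1-\alpha)\tau$. Multiplying by $1+\tau$, we get $(1+\tau)^\alpha\geq1+\alpha\tau-(1-\alpha)\tau^2$. Hence
\begin{align*}
\sqrt{1-\tau^2}\;(1+\tau)^\alpha&\geq(1-\tau^2)\big(1+\alpha\tau-(1-\alpha)\tau^2\big)\\
&\geq1+\alpha\tau-(1+\alpha)\tau^2-(1-\alpha)\tau^2\;=\;1+\alpha\tau-4\,G(\tau)\;.
\end{align*}
Multiply by $I(m)$ to finish.
\end{proof}

\begin{rem}
If $R<1/(2h)$, the cylinder $X\times B(0,R)$ is not isoperimetric. Let $v$ be its volume, so that its perimeter is $nv/R$. Choose $A\subset X$ with $\theta=|A|/|X|\leq1/2$ and $P(A)/|A|<1/(2R)$. The set $A\times B(0,\theta^{-1/n}R)$ has volume $v$ and perimeter
\[
v\,\Big(\frac{P(A)}{|A|}+\frac{n\,\theta^{1/n}}{R}\Big)\;<\;\frac vR\,\Big(\frac12+n\,2^{-1/n}\Big)\;\leq\;\frac{nv}{R}\;.
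\]
\end{rem}

\section{Symmetry}\label{sec-symmetry}

In this section we apply Alexandrov's reflection method \cite{Al}, as is also done in \cite{G}. The argument is classical, and is included for completeness. From now on $S=\partial\Om$ is a soap bubble in $X\times\R$, with outer unit normal $\nu$ and mean curvature $H=\operatorname{div}^S\nu$. We translate it so that $\int_\Om y=0$.

\begin{lem}\label{symmetry}
There is a bounded function $u:X\to[0,\infty)$ such that $\Om=\{(x,y):|y|<u(x)\}$.
\end{lem}

\begin{proof}
Fix a unit vector $e\in\R$ and put $z=\langle y,e\rangle$. Reflection in $\{z=s\}$ is an isometry. Let $s$ decrease from $\max_Sz$. The mirror image of the cap $\Om\cap\{z>s\}$ stays in $\Om$ until we reach the first value $s_0$ at which one of two things happens: its boundary touches $S$ at a point with $z<s_0$, or $S$ meets $\{z=s_0\}$ orthogonally at some point. Then $S\cap\{z>s_0\}$ is a graph over an open subset of $\{z=s_0\}$, and the cap is the region under it.

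At the contact point the reflected graph lies on one side of $S$, with the same outer normal and the same constant mean curvature. By the strong maximum principle, and Hopf's boundary lemma in the second case, some component $\Sigma$ of the graph has its mirror image $\Sigma'$ contained in $S$. The region between $\Sigma$ and $\Sigma'$ is an open subset of $\Om$ whose boundary lies in $S$. As $\Om$ is connected, this region is all of $\Om$.

Thus $\Om$ is symmetric about $\{z=s_0\}$, which forces $s_0=0$, and its intersection with any line parallel to $e$ is connected. Since $e$ is arbitrary, every slice $\Om_x$ is open, convex and $O(n)$-invariant. So it is empty or a ball centered at $0$.
\end{proof}

\section{Estimates for soap bubbles}\label{sec-estimates}

In this section we prove Theorem~\ref{teo-estimates}. We apply the maximum principle to a combination of a height function and the corresponding component of the normal. This goes back to the height estimates of Serrin \cite{Se} and Meeks \cite{Me}, which \cite{G} adapts in order to bound $H$; see also \cite{Ma}. Making the combination convex in the height, as Korevaar \cite{Ko} does for gradient bounds, controls the slope directly.

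Let $b=\sup u$, let $e$ be the last coordinate vector of $\R$, and put $z=\langle y,e\rangle$ and $w=\langle\nu,e\rangle$. Because $e$ is a parallel field and $H$ is constant, the following standard identities hold on $S$, with $II$ the second fundamental form:
\[
|\nabla^Sz|^2=1-w^2\;,\qquad\Delta^Sz=-Hw\;,\qquad\Delta^Sw=-\big(|II|^2+\Ric(\nu,\nu)\big)\,w\;.
\]
On the compact set $S_+=S\cap\{z\geq0\}$ we have $z\leq b$ and $w\geq0$, by Lemma~\ref{symmetry}. We claim that
\begin{equation}\label{angle}
w\geq\varepsilon z^2\ \mbox{ on }S_+\;,\qquad\mbox{where }\ \varepsilon=\frac1{\sqrt d\;b^2}\;.
\end{equation}
Using $\Ric\geq0$ and $|II|^2\geq H^2/(d-1)$, and then maximizing over $H$, we find on $S_+$:
\begin{align*}
\Delta^S(w-\varepsilon z^2)&\leq\Big(2\varepsilon zH-\frac{H^2}{d-1}\Big)\,w-2\varepsilon\,(1-w^2)\\
&\leq\varepsilon\,\big((d-1)\,\varepsilon z^2\,w+2w^2-2\big)\;.
\end{align*}
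Suppose that $w-\varepsilon z^2$ has a negative minimum on $S_+$. At the minimum point $0\leq w<\varepsilon z^2\leq1/\sqrt d$. In particular $z>0$, so the point is interior to $S_+$. But the Laplacian there is at most $\varepsilon\,\big((d+1)/d-2\big)<0$, a contradiction. This proves (\ref{angle}).

Consider a point $(x,ze)\in S$ with $z>0$. There $w>0$, so $S$ is locally a smooth graph in the direction $e$, with $\Om$ below it. Hence $z=u(x)$, and $u$ is smooth near $x$. Conversely $(x,u(x)e)\in S$ whenever $u(x)>0$. So $u$ is smooth on the open set $\{u>0\}$. For $s>0$ the set $\{u\geq s\}$ is the projection of the compact set $\{(x,ze)\in S:z\geq s\}$, and is therefore closed. It follows that $u$ is continuous on $X$.

Write $W=\sqrt{1+|\nabla u|^2}$. At $(x,u(x)e)$ we have $w=1/W$, so (\ref{angle}) is the first inequality in (\ref{estimates}). It gives $|\nabla u^3|\leq3\sqrt d\,b^2$ on $\{u>0\}$, and by continuity $u^3$ is Lipschitz on $X$ with this constant. Therefore
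\[
u\;\geq\;u^3/b^2\;\geq\;b-3\sqrt d\,D\;,
\]
and Theorem~\ref{teo-estimates} is proved.

\section{Proof of Theorem \ref{large-bubble}}\label{sec-bubble}

We finish, as in \cite{G}, with the Poincar\'e inequality. Put $C=3\sqrt d\,D$. By hypothesis $b\geq R\geq2nC$. So (\ref{estimates}) shows that $u$ is positive and smooth on all of $X$, with
\[
u\geq b/2\;,\qquad W\leq4\sqrt d\;,\qquad|u-\overline u|\leq C\;,
\]
where $\overline u$ is the average of $u$. Taking the divergence of $\nu=(-\nabla u,\,y/|y|)/W$ gives
\[
H=\frac{n-1}{uW}-\operatorname{div}\frac{\nabla u}{W}\;.
\]
Multiply by $g=u-\overline u$ and integrate by parts. Since $\int_Xg=0$, the quantity $J=\int_X|\nabla u|^2/W$ satisfies
\[
J\;=\;(n-1)\int_Xg\,\Big(\frac1{\overline u}-\frac1{uW}\Big)\;=\;(n-1)\int_X\Big(\frac{g^2}{u\,\overline u}+\frac gu\cdot\frac{W-1}{W}\Big)\;.
\]
We have $0\leq W-1\leq|\nabla u|^2/2$. Also $\lambda_1\int_Xg^2\leq\int_X|\nabla u|^2\leq4\sqrt d\,J$, where $\lambda_1$ is the first positive eigenvalue of the Laplacian of $X$. Hence
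\[
J\;\leq\;(n-1)\Big(\frac{16\sqrt d}{\lambda_1\,b^2}+\frac Cb\Big)\,J\;.
\]
This already gives $J=0$ for large $R$. For the stated threshold we use the bound $\lambda_1\geq\pi^2/D^2$ of Zhong and Yang \cite{ZY}, valid on closed manifolds with $\Ric\geq0$. With $b\geq6n\sqrt d\,D$, it makes each of the two fractions at most $1/(2n)$. Thus $J\leq\frac{n-1}{n}\,J$, so $J=0$ and $u$ is constant. This proves Theorem~\ref{large-bubble}.

\end{document}
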